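\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\eHom}{\preccurlyeq}
\newcommand{\eExt}{\curlyeqprec}
\newcommand{\link}{\rightsquigarrow}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\renewcommand{\mod}{\operatorname{mod}}

\begin{document}
\title[Higher wide subcategories by exchange]{A short proof of the classification of higher wide subcategories for higher Auslander algebras of type $A$}
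\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Higher Auslander algebra, $d$-abelian category, $d$-cluster tilting subcategory, non-interlacing collection, wide subcategory}

\begin{abstract}
The module category of the higher Auslander algebra $A_n^{d-1}$ of type $A$ contains a $d$-cluster tilting subcategory $\MM_{n,d}$. Herschend and J{\o}rgensen proved that the wide subcategories of $\MM_{n,d}$ correspond bijectively to the non-interlacing collections of subsets of $\{1,\ldots,n+d\}$.

This paper gives a short proof of their theorem for all $n$ and $d$ and over any field. One direction is a dimension count for a restriction functor. The other follows from an exchange rule for $(d+1)$-element subsets of a circle, together with a formula for the inverse bijection.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Wide subcategories of module categories can often be listed in combinatorial terms. The model result is due to Ingalls and Thomas \cite{IT}: for a Dynkin quiver, the subcategories of representations which are closed under kernels, cokernels and extensions correspond to non-crossing partitions. Connections with torsion classes and with thick subcategories of derived categories are developed in \cite{MS} and \cite{B}.

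In higher homological algebra, the role of abelian categories is played by the $d$-abelian categories of Jasso \cite{J}, whose wide subcategories were defined and studied in \cite{HJV}. The best understood examples come from Iyama's higher Auslander algebras $A_n^{d-1}$ of type $A$, see \cite{I2}. Each of these has a $d$-cluster tilting subcategory $\MM_{n,d}$, whose indecomposable objects are indexed by the $(d+1)$-element subsets of $\{1,\ldots,n+d\}$. The morphisms and extensions between them were determined by Oppermann and Thomas \cite{OT}.

Herschend and J{\o}rgensen \cite[thm.\ 3.1]{HJ} classified the wide subcategories of $\MM_{n,d}$ by non-interlacing collections. Through \cite{F}, their theorem also describes the wide subcategories of the associated $(d+2)$-angulated category, and it has lately supplied examples for the support theory of \cite{X}. We know of no proof other than the original one. That proof constructs wide subcategories by the tilting theoretic criterion \cite[thm.\ B]{HJV}. To show that there are no others, it develops minimal $d$-kernels and $d$-extensions, applies the exact sequences of \cite[thm.\ 3.8]{OT}, and computes the wide subcategory generated by a basic building block and one more module. The last step, \cite[lem.\ 3.10]{HJ}, takes two inductions and several nested levels of cases.

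In this paper we prove the same result, stated as Theorem~\ref{main}, without any of those tools. To construct wide subcategories, we restrict representations along an order preserving map and compare dimensions. For the converse, we attach to each indecomposable module of a wide subcategory a subset of $\{1,\ldots,n+d\}$, called its block. An exchange rule shows that elements of blocks can be transported along non-zero morphisms and extensions, the small elements backwards and the large elements forwards. The $(d+1)$-element subsets of a $(d+2)$-element set form an oriented cycle of morphisms and extensions, and on a cycle one direction of transport is enough. This is what replaces the case analysis: blocks are constant on such cycles, and it follows quickly that they form the required collection. The only facts we quote about $\MM_{n,d}$ are the list of its indecomposables and the dimensions of the spaces $\Hom$ and $\Ext^d$ between them.

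Some ingredients have precedents. The exchange rule for morphisms is contained in \cite[lem.\ 3.8]{HJ}, where it is also obtained by factoring a map through a $d$-kernel, and our Lemma~\ref{facets} is \cite[lem.\ 3.7]{HJ}. Both are proved afresh here. The treatment of modules as representations of a poset, and the use of order preserving maps to vary $n$, follow the point of view of \cite{JK} and \cite{DJW}. The placement of the indices on a circle is familiar from \cite{OT} and \cite{DJL}.

\section{Preliminaries}

\subsection{Conventions}
We work over an arbitrary field $K$ and fix an integer $d \geqslant 1$. Algebras are finite dimensional, and $\mod A$ consists of the finite dimensional right $A$-modules. Functors between additive categories are $K$-linear. An additive subcategory is understood to be full and closed under finite direct sums and direct summands, and $\add \mathcal{C}$ is the additive subcategory generated by $\mathcal{C}$.

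\subsection{$d$-abelian categories and wide subcategories}
The following terminology comes from \cite{J} and \cite[def.\ 2.11]{HJV}. Consider a sequence
\[
\E: \quad M_{d+1} \overset{f}\to M_d \to \cdots \to M_1 \overset{g}\to M_0
\]
in an additive category $\MM$. The part to the left of $g$ is a \emph{$d$-kernel} of $g$ if
\[
0 \to \MM(U,M_{d+1}) \to \cdots \to \MM(U,M_1) \to \MM(U,M_0)
\]
is exact for every $U \in \MM$. The dual condition makes the part to the right of $f$ a \emph{$d$-cokernel} of $f$. When both conditions hold, $\E$ is a \emph{$d$-extension} of $M_0$ by $M_{d+1}$.

Of the axioms for a $d$-abelian category \cite[def.\ 3.1]{J}, we use only the existence of $d$-kernels and $d$-cokernels. Two $d$-extensions in such a category are \emph{equivalent} if there is a chain map between them which is the identity on both end terms. This relation is symmetric by \cite[prop.\ 4.10]{J}.

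\begin{definition}\label{def.wide}
An additive subcategory $\WW$ of a $d$-abelian category $\MM$ is \emph{wide} provided that
\begin{enumerate}[\rm(1)]
\item each morphism in $\WW$ has a $d$-kernel and a $d$-cokernel in $\MM$ consisting of objects of $\WW$, and
\item each $d$-extension in $\MM$ with both end terms in $\WW$ is equivalent to one consisting of objects of $\WW$.
\end{enumerate}
\end{definition}

\subsection{Wide subcategories of $d$-cluster tilting subcategories}
Let $A$ be an algebra and let $\MM \subseteq \mod A$ be \emph{$d$-cluster tilting}. This means that $\MM$ is functorially finite and equals both its left and its right orthogonal with respect to $\Ext_A^1,\ldots,\Ext_A^{d-1}$. Then $\MM$ is $d$-abelian by \cite[thm.\ 3.16]{J}. The next proposition is standard.

\begin{proposition}\label{standard}
Let $\E$ be a sequence in $\MM$ as above.
\begin{enumerate}[\rm(1)]
\item $\E$ gives a $d$-kernel of $g$ precisely when $0 \to M_{d+1} \to \cdots \to M_0$ is exact in $\mod A$, and dually for $d$-cokernels. So a $d$-extension has a Yoneda class $[\E] \in \Ext^d_A(M_0,M_{d+1})$.
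\item If $\E$ is a $d$-extension and $U \in \MM$, then multiplication by $[\E]$ gives exact sequences
\begin{gather*}
\Hom_A(U,M_1) \to \Hom_A(U,M_0) \to \Ext^d_A(U,M_{d+1}),\\
\Hom_A(M_d,U) \to \Hom_A(M_{d+1},U) \to \Ext^d_A(M_0,U).
\end{gather*}
In particular, $[\E]=0$ if and only if $g$ splits, if and only if $f$ splits.
\item For $X,Y \in \MM$, every element of $\Ext^d_A(X,Y)$ is the class of a $d$-extension in $\MM$, which is unique up to equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
A $d$-kernel gives an exact sequence because $A \in \MM$. Conversely, suppose that $0 \to M_{d+1} \to \cdots \to M_0$ is exact, and let $Z_i$ be the image of $M_{i+1} \to M_i$. For $U \in \MM$ and $1 \leqslant i \leqslant d$, the connecting maps embed the cokernel of $\Hom_A(U,M_i) \to \Hom_A(U,Z_{i-1})$ into
\[
\Ext^1_A(U,Z_i) \hookrightarrow \cdots \hookrightarrow \Ext_A^{d+1-i}(U,Z_d) \cong \Ext_A^{d+1-i}(U,M_{d+1}).
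\]
The last space vanishes for $i \geqslant 2$, so we have a $d$-kernel. The case $i=1$ gives the first sequence in (2). The statements on $d$-cokernels and the second sequence are dual, and the splitting criteria follow by taking $U = M_0$ and $U = M_{d+1}$. For (3), see \cite[prop.\ A.1]{I1}.
\end{proof}

Let us write $X \perp Y$ when $\Hom_A(X,Y) = 0 = \Ext^d_A(X,Y)$. The following lemma contains all that we will need to know about an arbitrary wide subcategory.

\begin{lemma}\label{factor}
Let $\WW \subseteq \MM$ be wide, let $X,Y \in \WW$ satisfy $X \not\perp Y$, and let $U \in \MM$.
\begin{enumerate}[\rm(1)]
\item If $U \perp Y$, then all morphisms $U \to X$ factor through a morphism $p : W \to X$ in $\WW$ which is not a split epimorphism.
\item If $X \perp U$, then all morphisms $Y \to U$ factor through a morphism $Y \to W$ in $\WW$ which is not a split monomorphism.
\end{enumerate}
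\end{lemma}
\begin{proof}
(1) If there is a non-zero $f : X \to Y$, let $p$ be the last map of a $d$-kernel of $f$ with terms in $\WW$. It is not a split epimorphism, as $fp = 0$. Each $h : U \to X$ satisfies $fh = 0$ and so factors through $p$.

Otherwise $\Ext^d_A(X,Y) \neq 0$. By Proposition~\ref{standard}(3) and Definition~\ref{def.wide}(2), there is a $d$-extension $Y \to \cdots \to W \overset{p}\to X$ with non-zero class and terms in $\WW$. Now apply Proposition~\ref{standard}(2).

(2) Reverse all morphisms in the above argument.
\end{proof}

\subsection{Higher Auslander algebras of type $A$}
We use the indexing of \cite{HJ}, which turns into that of \cite{OT} under $x_i \mapsto x_i+i$. For $n \geqslant 1$ and $m \geqslant 0$, let $N_{n,m} = \{1,\ldots,n+m\}$ and let $\V_{n,m}$ be the set of $(m+1)$-element subsets of $N_{n,m}$. Such a subset $x$ is identified with the increasing tuple $(x_0,\ldots,x_m)$ of its elements.

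\begin{definition}\label{combinatorics}
For $x,y \in \V_{n,d}$ we write
\begin{align*}
x \eHom y \quad &\text{if} \quad x_0 \leqslant y_0 < x_1 \leqslant y_1 < \cdots < x_d \leqslant y_d,\\
x \eExt y \quad &\text{if} \quad x_0 < y_0 \leqslant x_1 < y_1 \leqslant \cdots \leqslant x_d < y_d,\\
x \link y \quad &\text{if} \quad x \eHom y \ \text{ or } \ y \eExt x.
\end{align*}
For $S \subseteq N_{n,d}$, put $\X_S = \{x \in \V_{n,d} \mid x \subseteq S\}$. Two subsets $S$ and $S'$ \emph{interlace} if $x \link y$ or $y \link x$ for some $x \in \X_S$ and $y \in \X_{S'}$.
\end{definition}

\begin{remark}\label{circle}
Three observations can be read off from the inequalities.
\begin{enumerate}[\rm(1)]
\item Arrange $N_{n,d}$ in order on a circle. Each $x \in \V_{n,d}$ divides the circle into the half-open arcs $[x_0,x_1), \ldots, [x_{d-1},x_d), [x_d,x_0)$, which we call the \emph{$x$-arcs}. Then $x \link y$ if and only if each $x$-arc contains exactly one element of $y$. Here $x \eHom y$ if the element in the last arc is at least $x_d$, and $y \eExt x$ if it is less than $x_0$.
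\item The reflection $t \mapsto n+d+1-t$ reverses each of $\eHom$, $\eExt$ and $\link$.
\item Let $T = \{t_0 < \cdots < t_{d+1}\} \subseteq N_{n,d}$. Its \emph{facets} $T^i = T \setminus \{t_i\}$ satisfy $T^{i+1} \eHom T^i$ for $0 \leqslant i \leqslant d$, and $T^{d+1} \eExt T^0$. So they form a cycle
\[
T^{d+1} \link T^d \link \cdots \link T^0 \link T^{d+1}.
\]
\end{enumerate}
\end{remark}

Consider the quiver with vertex set $\V_{n,d-1} \subseteq \Z^d$ whose arrows increase one coordinate by $1$. Impose the relations that the two paths across a unit square are equal, where a path through a point outside $\V_{n,d-1}$ counts as zero. The opposite of the resulting algebra is $A_n^{d-1}$. Thus an $A_n^{d-1}$-module is the same as a contravariant functor $L$ from the poset $\Z^d$, with the product order, to $\mod K$, such that
\[
L(v) = 0 \quad \text{unless} \quad 0 < v_0 < \cdots < v_{d-1} < n+d.
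\]
For $x \in \V_{n,d}$, let $M_x$ be the module with value $K$ on the box
\[
\{v \in \Z^d \mid x_i \leqslant v_i < x_{i+1} \text{ for } 0 \leqslant i \leqslant d-1\},
\]
identity maps within the box, and value zero outside it.

\begin{theorem}[\cite{I2}, {\cite[sec.\ 3, in particular thm.\ 3.6]{OT}}]\label{HomAndExt}
Let $A = A_n^{d-1}$. The subcategory $\MM_{n,d} = \add\{M_x \mid x \in \V_{n,d}\}$ of $\mod A$ is $d$-cluster tilting. For $x,y \in \V_{n,d}$, the spaces $\Hom_A(M_x,M_y)$ and $\Ext^d_A(M_x,M_y)$ have dimension at most $1$, and
\[
\Hom_A(M_x,M_y) \neq 0 \iff x \eHom y, \qquad \Ext^d_A(M_x,M_y) \neq 0 \iff y \eExt x.
\]
\end{theorem}

In particular, $\End_A(M_x) = K$, and $M_x \not\perp M_y$ if and only if $x \link y$.

\section{Wide subcategories}

\subsection{Main result}
A \emph{collection} is a set $\Sigma$ of subsets of $N_{n,d}$, each with at least $d+1$ elements. It is \emph{non-interlacing} if distinct members never interlace. We put
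\[
\WW_S = \add\{M_x \mid x \in \X_S\} \quad \text{and} \quad \WW_\Sigma = \add\{\WW_S \mid S \in \Sigma\}.
\]

\begin{definition}\label{block}
Let $\WW \subseteq \MM_{n,d}$ be an additive subcategory containing $M_x$. The \emph{block} of $x$ in $\WW$ is
\[
B_\WW(x) = \{b \in N_{n,d} \mid \WW_{x \cup \{b\}} \subseteq \WW\}.
\]
\end{definition}

Observe that $x \subseteq B_\WW(x)$. The following is \cite[thm.\ 3.1]{HJ}, with a formula for the inverse added.

\begin{theorem}\label{main}
For all $n,d \geqslant 1$, the assignment $\Sigma \mapsto \WW_\Sigma$ is a bijection from the non-interlacing collections of subsets of $N_{n,d}$ to the wide subcategories of $\MM_{n,d}$. Its inverse takes $\WW$ to $\{B_\WW(x) \mid M_x \in \WW\}$.
\end{theorem}

The theorem is the combination of Corollary~\ref{injective} and Proposition~\ref{surjective} below.

\subsection{Injectivity}
Our first goal is to realise $\WW_\Sigma$ as the image of a $d$-cluster tilting subcategory under an exact functor.

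\begin{lemma}\label{restriction}
Let $S = \{s_1 < \cdots < s_r\} \subseteq N_{n,d}$ with $r \geqslant d+1$. There is an exact faithful functor $F_S : \mod A_{r-d}^{d-1} \to \mod A_n^{d-1}$ with $F_S(M_x) = M_{(s_{x_0},\ldots,s_{x_d})}$ for all $x \in \V_{r-d,d}$.
\end{lemma}
\begin{proof}
For $t \in \Z$, let $\pi(t)$ be the number of $s \in S$ with $s \leqslant t$. Applying $\pi$ to each coordinate gives an order preserving map $\pi : \Z^d \to \Z^d$, and we set $F_S(L) = L \circ \pi$. This is an $A_n^{d-1}$-module, since $0 < \pi(v_0) < \cdots < \pi(v_{d-1}) < r$ implies $0 < v_0 < \cdots < v_{d-1} < n+d$. Exactness is checked pointwise, so $F_S$ is exact. As $\pi(s_j) = j$, the image of $\pi$ contains $\V_{r-d,d-1}$, so $F_S$ is faithful. Finally, $x_i \leqslant \pi(v_i) < x_{i+1}$ is equivalent to $s_{x_i} \leqslant v_i < s_{x_{i+1}}$, which gives the formula for $F_S(M_x)$.
\end{proof}

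\begin{proposition}\label{prop.wide}
If $\Sigma$ is a non-interlacing collection, then $\WW_\Sigma$ is wide.
\end{proposition}
\begin{proof}
The zero subcategory is wide, so let $\Sigma \neq \emptyset$. Put
\[
A = A_n^{d-1}, \qquad A' = \prod_{S \in \Sigma} A_{|S|-d}^{d-1}, \qquad \MM' = \prod_{S \in \Sigma} \MM_{|S|-d,d}.
\]
Then $\MM'$ is $d$-cluster tilting in $\mod A'$. The functor $F : \mod A' \to \mod A$ given by $(L_S)_S \mapsto \bigoplus_S F_S(L_S)$ is exact and faithful, and the objects of $\WW_\Sigma$ are, up to isomorphism, the $FX$ with $X \in \MM'$. For $X,Y \in \MM'$, consider the induced linear maps
\[
\Hom_{A'}(X,Y) \to \Hom_A(FX,FY), \qquad \Ext^d_{A'}(X,Y) \to \Ext^d_A(FX,FY).
\]
In both, the source and the target have the same dimension. Indeed, we may take $X$ and $Y$ indecomposable and use Theorem~\ref{HomAndExt}. If they lie in the same factor of $\MM'$, the dimensions agree because $j \mapsto s_j$ is strictly increasing. If they lie in different factors, all four spaces vanish because $\Sigma$ is non-interlacing.

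The first map is injective, hence bijective, so $F$ restricts to an equivalence $\MM' \to \WW_\Sigma$. Being exact, $F$ preserves $d$-kernels and $d$-cokernels by Proposition~\ref{standard}(1). This gives Definition~\ref{def.wide}(1).

By Proposition~\ref{standard}, a non-zero element of $\Ext^d_{A'}(X,Y)$ is the class of a $d$-extension $\E$ in $\MM'$ whose last map does not split. Since $F$ is fully faithful on $\MM'$, the last map of $F\E$ does not split either, so $[F\E] \neq 0$. Thus the second map is injective, hence bijective. Every element of $\Ext^d_A(FX,FY)$ is therefore the class of some $F\E$ with $\E$ in $\MM'$, and Definition~\ref{def.wide}(2) follows from Proposition~\ref{standard}(3).
\end{proof}

\begin{corollary}\label{injective}
The assignment $\Sigma \mapsto \WW_\Sigma$ is an injection from non-interlacing collections to wide subcategories.
\end{corollary}
\begin{proof}
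In view of Proposition~\ref{prop.wide}, it suffices to recover $\Sigma$ as the set of blocks of $\WW_\Sigma$. Let $S \in \Sigma$ and $x \in \X_S$. Clearly $S \subseteq B_{\WW_\Sigma}(x)$. Conversely, if $b \in B_{\WW_\Sigma}(x) \setminus x$, then each facet of $x \cup \{b\}$ is contained in a member of $\Sigma$. The facets form a cycle through $x$ by Remark~\ref{circle}(3), and $\Sigma$ is non-interlacing, so this member is always $S$. Hence $b \in S$.
\end{proof}

\subsection{Surjectivity}\label{sec.surjective}
Fix a wide subcategory $\WW \subseteq \MM_{n,d}$. We write $\X = \{x \in \V_{n,d} \mid M_x \in \WW\}$ and $B(x) = B_\WW(x)$. Here is the exchange rule.

\begin{lemma}\label{exchange}
Let $x,y \in \X$ with $x \link y$.
\begin{enumerate}[\rm(1)]
\item Let $b \in y \setminus x$ with $b < x_d$. Replacing the least element of $x$ above $b$ by $b$ turns $x$ into an element of $\X$.
\item Let $a \in x \setminus y$ with $a > y_0$. Replacing the greatest element of $y$ below $a$ by $a$ turns $y$ into an element of $\X$.
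\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x_k$ be the least element of $x$ above $b$. For $b \leqslant c \leqslant x_k$, let $x(c)$ be $x$ with $x_k$ replaced by $c$. The only element of $y$ in the $x$-arc ending at $x_k$ is $b$. So moving this endpoint to $c > b$ leaves one element of $y$ in each arc, whereas moving it to $b$ leaves an arc with none. By Remark~\ref{circle}(1),
\[
M_{x(c)} \not\perp M_y \ \text{ for } b < c \leqslant x_k, \qquad M_{x(b)} \perp M_y.
\]
Choose the least $c > b$ with $x(c) \in \X$; it exists as $x(x_k) = x$. Since $x(b) \eHom x(c)$, there is a non-zero morphism $M_{x(b)} \to M_{x(c)}$. By Lemma~\ref{factor}(1), it factors through some $p : W \to M_{x(c)}$ in $\WW$ which is not a split epimorphism. Hence $W$ has a summand $M_w$ admitting a non-zero composite
\[
M_{x(b)} \to M_w \to M_{x(c)}
\]
whose second map is a component of $p$. We have $w \neq x(c)$, for otherwise this component would be invertible and $p$ would split. Now $x(b) \eHom w \eHom x(c)$ forces $w = x(c')$ with $b \leqslant c' < c$. As $w \in \X$, the choice of $c$ gives $c' = b$.

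(2) Apply the reflection of Remark~\ref{circle}(2) to the argument for (1), using Lemma~\ref{factor}(2) in place of Lemma~\ref{factor}(1).
\end{proof}

The rest of the proof is combinatorial and uses no property of $\X$ besides Lemma~\ref{exchange}.

\begin{lemma}\label{facets}
Let $T = \{t_0 < \cdots < t_{d+1}\} \subseteq N_{n,d}$. If $T^{i+1},T^i \in \X$ for some $0 \leqslant i \leqslant d$, then all facets of $T$ lie in $\X$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{exchange} to $T^{i+1} \link T^i$. If $i < d$, then $b = t_{i+1}$ gives $T^{i+2} \in \X$. If $i > 0$, then $a = t_i$ gives $T^{i-1} \in \X$. Repeat in both directions.
\end{proof}

We can now transport elements from one block to another.

\begin{lemma}\label{transport}
Let $x,y \in \X$ with $x \link y$.
\begin{enumerate}[\rm(1)]
\item If $b \in B(y)$ and $b \leqslant x_d$, then $b \in B(x)$.
\item If $a \in B(x)$ and $a \geqslant y_0$, then $a \in B(y)$.
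\end{enumerate}
\end{lemma}
\begin{proof}
By reflection it is enough to prove (1), and we may assume $b \notin x$. The $x$-arc containing $b$ contains exactly one element of $y$. Let $y'$ be $y$ with this element replaced by $b$; possibly $y' = y$. Then $x \link y'$ by Remark~\ref{circle}(1), and $y' \in \X$ because $y' \subseteq y \cup \{b\}$ and $b \in B(y)$. Write $T = x \cup \{b\}$ and $b = t_i$, so that $x = T^i$ and $i \leqslant d$. Lemma~\ref{exchange}(1), applied to $x \link y'$ and $b$, gives $T^{i+1} \in \X$. So $b \in B(x)$ by Lemma~\ref{facets}.
\end{proof}

\begin{lemma}\label{constant}
Let $x \in \X$.
\begin{enumerate}[\rm(1)]
\item If $z \in \V_{n,d}$ and $z \subseteq B(x)$, then $z \in \X$ and $B(z) = B(x)$.
\item If $y \in \X$ and $x \link y$, then $B(y) = B(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We can pass from $x$ to $z$ inside $B(x)$ by changing one element at a time, so we may assume that $T = x \cup z$ has $d+2$ elements $t_0 < \cdots < t_{d+1}$. All facets of $T$ lie in $\X$ by the definition of $B(x)$, and they form the cycle of Remark~\ref{circle}(3). In each facet the greatest element is at least $t_d$, and the least element is at most $t_1 \leqslant t_d$.

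Let $b$ belong to the block of some facet. If $b \leqslant t_d$, then Lemma~\ref{transport}(1) carries $b$ backwards around the whole cycle. If $b > t_d$, then Lemma~\ref{transport}(2) carries it forwards around the whole cycle. Thus all facets have the same block, and $x$ and $z$ are among them.

(2) Since $x \link y$, we have $y_{d-1} < x_d$, so $z = (y_0,\ldots,y_{d-1},x_d)$ lies in $\V_{n,d}$. Each element of $z$ belongs to $x \subseteq B(x)$ or to $y \subseteq B(y)$, and lies between $y_0$ and $x_d$. Hence $z \subseteq B(x) \cap B(y)$ by Lemma~\ref{transport}, and (1) gives $B(x) = B(z) = B(y)$.
\end{proof}

\begin{proposition}\label{surjective}
The set $\Sigma = \{B(x) \mid x \in \X\}$ is a non-interlacing collection, and $\WW = \WW_\Sigma$.
\end{proposition}
\begin{proof}
As $x \subseteq B(x)$ for all $x \in \X$, the set $\Sigma$ is a collection and $\WW \subseteq \WW_\Sigma$. The opposite inclusion holds by Lemma~\ref{constant}(1). Suppose that $S,S' \in \Sigma$ interlace, say $x \link y$ with $x \in \X_S$ and $y \in \X_{S'}$. Then Lemma~\ref{constant} gives $x,y \in \X$ and $S = B(x) = B(y) = S'$.
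\end{proof}

Theorem~\ref{main} is now proved.

\begin{example}
Take $n = 4$ and $d = 2$, and suppose that $\WW$ contains $M_{135}$ and $M_{246}$. Transport along $135 \link 246$ puts $2$ and $4$ into $B(135)$, and $3$ and $5$ into $B(246)$. Both blocks then contain $z = 245$, so both are equal to $B(245)$. This block contains all of $1,\ldots,6$, whence $\WW = \MM_{4,2}$.
\end{example}

\subsection{Recognition of wide subcategories}
We close by noting that wideness can be tested on pairs of indecomposables.

\begin{corollary}
For $\X \subseteq \V_{n,d}$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item The subcategory $\add\{M_x \mid x \in \X\}$ is wide.
\item If $x,y \in \X$ and $x \link y$, then $\X_{x \cup y} \subseteq \X$.
\item The set $\X$ obeys both parts of the exchange rule in Lemma~\ref{exchange}.
\end{enumerate}
\end{corollary}
\begin{proof}
Under (1), the subcategory is $\WW_\Sigma$ for a non-interlacing $\Sigma$. Then $x \link y$ forces $x$ and $y$ into the same member of $\Sigma$, which gives (2). The tuples produced by the exchange rule are subsets of $x \cup y$, so (2) implies (3). Under (3), the arguments following Lemma~\ref{exchange} in Section~\ref{sec.surjective} show that the subcategory is $\WW_\Sigma$ for a non-interlacing $\Sigma$, and (1) follows from Proposition~\ref{prop.wide}.
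\end{proof}

\end{document}
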